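# Newton's problem for hollows without vertical walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov proved that a single-impact hollow over a domain of dimension $d\ge2$ can have resistance arbitrarily close to the trivial lower bound $1/2$. His Besicovitch-type surfaces have vertical walls. We prove that walls are unavoidable: over Lipschitz hollows the infimum exceeds $1/2$ in every dimension. This infimum decreases strictly with $d$, and for $d=2$ we lower the best known value from $0.581$ to below $0.5621$. For convex hollows over centrally symmetric domains we find the exact minimum and, in the plane, all minimizers.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open, with boundary of measure zero. Write $\langle f\rangle_X$ for the mean of $f$ over $X$. Particles fall vertically on the graph of a function $u$ and reflect elastically. The *single impact condition* of Buttazzo, Ferone and Kawohl [BFK] says that reflected particles stay above the graph:
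$$u(x-t\nabla u(x))\le u(x)+\tfrac t2\bigl(1-|\nabla u(x)|^2\bigr)\qquad\text{for a.e. }x\text{ and all }t\ge0. \tag{S}$$
The specific resistance is then
$$F(u;\Omega)=\Bigl\langle \frac1{1+|\nabla u|^2}\Bigr\rangle_\Omega .$$
Comte and Lachand-Robert [CL] posed the problem of minimizing $F$ under (S) when $u\le0$ and $u=0$ outside $\Omega$. Here (S) forces $|\nabla u|\le1$, so $F\ge1/2$.

### Previous results

- For $d=2$, Comte and Lachand-Robert [CL] proposed convex parabolic hollows over the square and the regular hexagon, with $F\approx0.593$, as optimal among tiling domains.
- Plakhov [P1] found a convex hollow over the Reuleaux triangle with $F\approx0.581$.
- Plakhov [P2] then proved that the infimum is $1/2$ if $u$ may be discontinuous. This extends to all $d\ge2$ [AP]. He solved the analogous problem for bodies of prescribed height in [P3], again with discontinuous functions.
- Akopyan and Plakhov [AP] solved the case $d=1$ and the radial case. The optimal profile is
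$$V(s)=\frac{(1+|s|)^2-4}{4},\qquad |s|\le1,$$
two parabolic arcs, each focused on the opposite rim. The radial minimum is
$$m_d=\int_0^1\frac{d\,s^{d-1}}{1+(1+s)^2/4}\,ds,\qquad m_1\approx0.6435,\quad m_2\approx0.5930 .$$

A vertical wall cannot simply be smoothed, because any slope greater than $1$ violates (S). These results therefore leave open whether $1/2$ can be approached without walls. To my knowledge, the best bounds on the infimum for such surfaces in the physical case $d=2$ were $1/2$ and $0.581$. See [B] for a recent survey of Newton's problem.

### New results

From now on, a **hollow** over $\Omega$ is a Lipschitz function $u:\mathbb R^d\to(-\infty,0]$ that vanishes outside $\Omega$ and satisfies (S). It is automatically $1$-Lipschitz. The class includes all continuous piecewise smooth competitors.

**Theorem A.** Let $\varepsilon_d=12^{-(4d^2+14d+9)^d}$. Every hollow over every $\Omega\subset\mathbb R^d$ satisfies
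$$F(u;\Omega)\ge \tfrac12+\tfrac14\varepsilon_d .$$

Thus the problem has a Lavrentiev gap for all $d\ge2$. So does the problem of [BFK] for bodies. For convex $\Omega$ and $M>0$, let $\Lambda(M)$ be the infimum of $F$ over locally Lipschitz $u:\Omega\to[0,M]$ that satisfy (S) whenever $x-t\nabla u(x)\in\Omega$. Put
$$\phi(M)=\frac12\Bigl\langle 1-\frac{M}{\sqrt{M^2+\operatorname{dist}(x,\partial\Omega)^2}}\Bigr\rangle_\Omega .$$
For $d=2$, $\phi(M)$ is the infimum when discontinuities are allowed [P3].

**Corollary B.** $\Lambda(M)>\phi(M)$ for every $M>0$. As $M\to0$ we have $\phi(M)\to\frac12$, whereas $\liminf\Lambda(M)\ge\frac12+\frac14\varepsilon_d$.

Call a Lipschitz function *tame* if it is $C^1$ on an open set of full measure, as is assumed in [AP]. Let $\gamma_d$ be the infimum of $F$ over tame hollows. It does not depend on $\Omega$ (Section 2), and $\gamma_1=m_1$ by [AP].

**Theorem C.** We have $\gamma_2<0.5621$ and $\gamma_{d+1}-\frac12\le\frac23\bigl(\gamma_d-\frac12\bigr)$. Consequently
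$$\gamma_1>\gamma_2>\gamma_3>\dots>\tfrac12,\qquad \gamma_d\to\tfrac12 .$$

A hollow is *convex* if $\Omega$ and $u|_\Omega$ are convex. Let $H$ be the support function of $\Omega$. For a unit vector $e$ and $x\in\overline\Omega$, put
$$w_e=H(e)+H(-e),\qquad \ell_e(x)=x\cdot e+H(-e),\qquad u_\Omega(x)=\max_{|e|=1}\frac{\ell_e(x)^2-w_e^2}{2w_e}.$$

**Theorem D.** Let $d\ge2$. Every convex hollow satisfies $F(u;\Omega)\ge F(u_\Omega;\Omega)$, with equality only if $u=u_\Omega$ on $\Omega$. Moreover:

1. If $\Omega$ has constant width, then $u_\Omega$ is a hollow, so it is the unique optimal convex hollow over $\Omega$.
2. If $\Omega$ is centrally symmetric, then $F(u;\Omega)\ge m_d$. Balls and cubes attain this value.
3. For $d=2$, the value in (2) is attained exactly over discs and regular polygons with an even number of sides.

The convex sets that tile the plane by translations are the parallelograms and the centrally symmetric hexagons. So among convex hollows over such tiles, the optimal domains are exactly those proposed in [CL].

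Theorems C and D use the one-dimensional picture of [AP]: a reflected ray must clear the opposite slope, and parabolas focused on the rim are the extremal way to do so. Theorem D extends their comparison with confocal parabolas to functions without symmetry. Theorem C superposes their profile at two scales. Theorem A is proved in every dimension by eliminating one direction at a time. The constant $\varepsilon_d$ is not optimized, and the exact value of $\gamma_d$ for $d\ge2$ is not determined here.

## 2. The gap

**Packing.** Condition (S) is invariant under translations and under the scalings $u\mapsto u(r\,\cdot)/r$. A finite sum $u=\sum u_i$ of hollows over disjoint domains $\Omega_i$ is a hollow. Indeed, $u\le u_i$ with equality on $\Omega_i$, and $\nabla u=0$ a.e. outside the $\Omega_i$.

By Vitali's theorem, finitely many disjoint, arbitrarily small copies of one domain fill any other domain up to arbitrarily small measure. Hence $\gamma_d$ does not depend on $\Omega$.

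Let $B(a,r)$ denote a closed ball, and let $B=B(0,1)$. Let $\mathcal S$ be the class of $1$-Lipschitz functions on $B$ that satisfy (S) whenever $x-t\nabla u(x)\in B$. If $u\in\mathcal S$ and $B(a,r)\subset B$, then
$$u_{a,r}(x)=\frac{u(a+rx)-u(a)}{r}$$
also belongs to $\mathcal S$.

For a linear subspace $L$ with orthogonal projection $P_L$, put $D_Lu=1-|P_L\nabla u|^2\in[0,1]$. Call $u\in\mathcal S$ **$(L,\varepsilon)$-critical** if
$$u\ge u(0)-\varepsilon\ \text{ on }L\cap B\qquad\text{and}\qquad\langle D_Lu\rangle_B\le\varepsilon .$$

**Lemma 1.** Let $N=4d^2+14d+8$, $0<\sigma\le1/12$ and $L\ne\{0\}$. If an $(L,\sigma^N)$-critical function exists, then an $(L',6\sigma)$-critical function exists for some $L'\subset L$ with $\dim L'=\dim L-1$.

*Proof.* Let $u$ be $(L,\sigma^N)$-critical, and set
$$\lambda=\sigma^2,\qquad t=\lambda^{d+1},\qquad \rho=\lambda t^2=\sigma^{4d+6}.$$

*Step 1: touch the graph from below with a small nonzero slope.* Let $f=\mathbf 1_BD_Lu$. Its centered Hardy–Littlewood maximal function satisfies $|\{\mathcal Mf>s\}|\le3^d\sigma^N|B|/s$. For $s=2\cdot3^d\sigma^{N-3d}$, the right side is half the measure of $B(0,\sigma^3)$. So there is a point $a\in B(0,\sigma^3)$ at which $u$ is differentiable and
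$$f(a)\le\mathcal Mf(a)\le s<\tfrac12 .$$
In particular $|P_L\nabla u(a)|>\lambda$.

As in Ekeland's variational principle, let $b$ minimize $u(y)+\lambda|y-a|$ over $y\in a+(L\cap B(0,\frac12))$. Since $|P_L\nabla u(a)|>\lambda$, we have $r:=|b-a|>0$. Also
$$u(b)\ge u(b-a)-\sigma^3\ge u(0)-2\sigma^3\ge u(a)-3\sigma^3 .$$
Since $\lambda r\le u(a)-u(b)$, it follows that $r\le3\sigma\le\frac14$. Thus $B(b,r)\subset B(a,2r)\subset B$.

Put $v=u_{b,r}$ and $n=(a-b)/r$, a unit vector in $L$. Then $v(0)=0$ and
$$\langle D_Lv\rangle_B\le2^ds\le\sigma^{N-4d}. \tag{1}$$
The minimality of $b$ gives, for $x\in L\cap B$,
$$v(x)\ge\lambda(1-|x-n|)\ge\lambda\max\bigl\{-|x|,\ x\cdot n-\tfrac12|x|^2\bigr\}. \tag{2}$$

*Step 2: near the contact point, rays can hardly move in the direction $n$.* For a.e. $x\in B(0,\rho)$, write $p=\nabla v(x)$ and $D=D_Lv(x)$. Both $|p-P_Lp|$ and $1-|p|^2$ are at most $\sqrt D$. Using (2), the Lipschitz bound and (S), in that order,
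$$\lambda\bigl(-t\,p\cdot n-\tfrac12t^2\bigr)\le v(-tP_Lp)\le v(x-tp)+\rho+t\sqrt D\le2\rho+\tfrac32t\sqrt D .$$
Hence $-p\cdot n\le\frac52t+\frac3{2\lambda}\sqrt D$.

Put $w=v_{0,\rho}$. By (1) and the choice of $N$,
$$\langle D_Lw\rangle_B\le\rho^{-d}\sigma^{N-4d}=(\lambda t)^2. \tag{3}$$
The Cauchy–Schwarz inequality now bounds the negative part of $\partial_nw$:
$$\langle(\partial_nw)_-\rangle_B\le4t. \tag{4}$$
Moreover $w(0)=0$, and $w(x)\ge-\lambda|x|$ on $L\cap B$ by (2).

*Step 3: eliminate the direction $n$.* For $0<\eta\le\frac12$ and $0\le\tau\le\frac12$, put $A_\eta(\tau)=\langle w\rangle_{B(-\tau n,\eta)}$. This is a $C^1$ function of $\tau$. By the Lipschitz bound and (4),
$$|A_\eta(\tau)-w(-\tau n)|\le\eta,\qquad A_\eta'(\tau)=-\langle\partial_nw\rangle_{B(-\tau n,\eta)}\le4t\eta^{-d}.$$
Taking $\eta=\lambda$ gives
$$w(-\tau n)\le4\lambda\qquad(0\le\tau\le\tfrac12). \tag{5}$$
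Taking $\eta=\sigma$ gives $A_\sigma(0)-A_\sigma(\frac12)\le2\sigma+\lambda/2$. So for some $\tau$, the mean of $\partial_nw$ over $B'=B(-\tau n,\sigma)$ is at most $4\sigma+\lambda$. By (4),
$$\langle|\partial_nw|\rangle_{B'}\le4\sigma+\lambda+8t\sigma^{-d}\le4\sigma+9\lambda\le5\sigma .$$

Let $\tilde u=w_{-\tau n,\sigma}$ and $L'=L\cap n^\perp$. Then $\tilde u(0)=0$, and (5) gives $\tilde u\ge(-\lambda-4\lambda)/\sigma=-5\sigma$ on $L\cap B$. Since $D_{L'}\tilde u=D_L\tilde u+(\partial_n\tilde u)^2$, inequality (3) gives
$$\langle D_{L'}\tilde u\rangle_B\le\sigma^{-d}(\lambda t)^2+5\sigma\le6\sigma .\qquad\square$$

**Proposition 2.** If $u\in\mathcal S$ and $u\ge u(0)-\varepsilon_d$ on $B$, then $F(u;B)\ge\frac12+\frac14\varepsilon_d$.

*Proof.* Put $\sigma_k=12^{-(N+1)^{k-1}}$, so that $6\sigma_{k+1}\le\sigma_k^N$ and $\varepsilon_d=\sigma_{d+1}$. No $(\{0\},\frac12)$-critical function exists, because $D_{\{0\}}u\equiv1$. By Lemma 1 and induction on $k$, no $(L,\sigma_k^N)$-critical function exists with $\dim L=k$.

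Taking $L=\mathbb R^d$ gives $\langle1-|\nabla u|^2\rangle_B>\varepsilon_d$. Finally, $\frac1{1+q^2}-\frac12\ge\frac14(1-q^2)$ for $0\le q\le1$. $\square$

**Proof of Theorem A.** Pack $B$ with copies of the given hollow, each of depth at most $\varepsilon_d$. Apply Proposition 2 to their sum, and let the uncovered measure tend to zero. $\square$

**Proof of Corollary B.** Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $q=|\nabla u(x)|$. If $q>0$, let $l$ be the distance from $x$ to $\partial\Omega$ in the direction $-\nabla u(x)$. Following the ray to the boundary gives
$$\frac{q^2-1}{2q}\le\frac{u(x)}{l}\le\frac M{\delta(x)}. \tag{6}$$
Thus $q\le q_*(x)$, where $q_*>1$ solves $(q_*^2-1)/(2q_*)=M/\delta$. Since $\langle(1+q_*^2)^{-1}\rangle_\Omega=\phi(M)$, this gives the known bound $F\ge\phi(M)$ of [BFK].

Suppose that $F(u_j;\Omega)\to\phi(M)$. Along a subsequence, $|\nabla u_j|\to q_*$ a.e. By (6), $u_j\to M$ and $l_j\to\delta$ a.e. Almost every point has a unique nearest boundary point, so $\nabla u_j\to q_*\nabla\delta\neq0$ a.e., with locally uniform bounds. This contradicts $u_j\to M$ in distributions.

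Now fix a closed ball $B'\subset\Omega$ and let $M\to0$. Then $\theta=1/\max_{B'}q_*\to1$. After rescaling $B'$ to $B$, the function $\theta u$ lies in $\mathcal S$ and has oscillation $O(M)$. Proposition 2 gives $F(u;B')\ge\frac12+\frac14\varepsilon_d-o(1)$, uniformly in $u$. Finitely many disjoint such balls fill $\Omega$ up to arbitrarily small measure, which proves the last assertion. $\square$

## 3. Corrugated parabolas

We add a fine corrugation, in a new variable, to a sloping surface. A reflected ray moves in the downhill direction of that surface. This gives it extra clearance over the corrugation.

For a Lipschitz function $u$ on $\mathbb R^d$, define
$$E(u)=\operatorname*{ess\,sup}_x\ \sup_{t>0}\Bigl[\frac{u(x-t\nabla u(x))-u(x)}t+\frac{|\nabla u(x)|^2}2\Bigr].$$
Condition (S) says that $E(u)\le\frac12$. Directly from the definition, for $\theta>0$ and $\operatorname{Lip}g\le1$,
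$$E(\theta u)=\theta^2E(u),\qquad E(u+g)\le E(u)+(3\operatorname{Lip}u+2)\operatorname{Lip}g. \tag{7}$$
Below, "periodic" means $2$-periodic in each variable, and $\langle\cdot\rangle$ is the mean over a period cell.

**Lemma 3.** If $u$ is tame and periodic on $\mathbb R^d$ and $E(u)\le\frac12$, then $\gamma_d\le\langle(1+|\nabla u|^2)^{-1}\rangle$.

*Proof.* Let $|u|<C$, and let $\psi$ be smooth with compact support in $Q=(-1,1)^d$. Put
$$f_j(x)=\frac{u(jx)+c_j-4C\psi(x)}{j},$$
where $c_j\in(C,2C)$ is chosen so that $\{f_j=0\}$ has measure zero. By (7), there are $\theta_j\to1$ such that $\theta_jf_j$ satisfies (S).

Taking the minimum with $0$ preserves (S), and $f_j>0$ outside $Q$. So $\min(0,\theta_jf_j)$ is a tame hollow over $Q$. Its gradient is $\theta_j\nabla u(jx)$ a.e. on $\{\psi=1\}$. Let $j\to\infty$, and then let $\{\psi=1\}$ exhaust $Q$. $\square$

**Lemma 4.** Let $U$ be periodic and Lipschitz on $\mathbb R^k$, and $C^1$ on a periodic open set $G$ of full measure. Let $W(x,y)$ be periodic and Lipschitz on $\mathbb R^k\times\mathbb R$, and zero for $x$ outside a closed periodic set $K\subset G$. Assume that the functions
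$$u_j(x,y)=U(x)+W(x,jy)/j,\qquad j=1,2,\dots,$$
are tame, and that

- (a) $2E(W(x,\cdot))\le1+|\nabla U(x)|^2$ for $x\in K$;
- (b) $2E(U)+|\partial_yW|^2\le1$ a.e.

Then $\gamma_{k+1}\le\bigl\langle(1+|\nabla U|^2+|\partial_yW|^2)^{-1}\bigr\rangle$.

*Proof.* Put $p=\nabla U(x)$ and $b=(\partial_yW)(x,jy)$. Then $\nabla u_j=(p,b)+O(1/j)$ a.e. The bracket defining $E(u_j)$ equals $I_1+I_2+O(1/j)$, uniformly in $x,y,t$, where
$$I_1=\frac{U(x-tp)-U(x)}t+\frac{|p|^2}2,\qquad I_2=\frac{W(x,jy-jtb)-W(x,jy)}{jt}+\frac{b^2}2 .$$
There are three cases.

- If $x\notin K$, then $I_2=0$ and $I_1\le E(U)\le\frac12$.
- If $t\ge j^{-1/2}$, then $I_2\le b^2/2+O(j^{-1/2})$, since $W$ is bounded. By (b), $I_1+I_2\le\frac12+o(1)$.
- If $x\in K$ and $t<j^{-1/2}$, then $I_1=-|p|^2/2+o(1)$, since $\nabla U$ is uniformly continuous near $K$. By (a), $I_1+I_2\le\frac12+o(1)$.

Hence $E(\theta_ju_j)\le\frac12$ for suitable $\theta_j\to1$. Apply Lemma 3 and let $j\to\infty$. The substitution $y\mapsto jy$ does not change means over a period. $\square$

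**Proof of Theorem C.**

*The recursion.* Extend a tame hollow $u$ over $(-1,1)^d$ periodically. As in the packing argument, (S) still holds. Put $S=|\nabla u|^2\le1$ and $U=u/\sqrt2$, so that $2E(U)\le\frac12$.

The function $T(y)=\operatorname{dist}(y,2\mathbb Z)$ has $E(T)\le\frac32$. Take $W=c(x)T(y)$, where $c\ge0$ is smooth, periodic, supported in the open set on which $u$ is $C^1$, and satisfies $3c^2\le1+S/2$. Then (a) holds, and (b) holds because $c^2\le\frac12$. Letting $3c^2\to1+S/2$ a.e., we obtain
$$\gamma_{d+1}-\frac12\le\Bigl\langle\frac{1-S}{2(2+S)}\Bigr\rangle\le\frac23\Bigl\langle\frac{1-S}{2(1+S)}\Bigr\rangle=\frac23\Bigl(\Bigl\langle\frac1{1+S}\Bigr\rangle-\frac12\Bigr).$$
Take the infimum over $u$. Strict monotonicity then follows from Theorem A.

*A parabolic profile with bounded slope.* For $\frac13\le z\le1$, put
$$\mu=\frac{1+z}{4\sqrt z},\qquad s=\frac{3z-1}{1+z}.$$
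Let $V_z$ be the even periodic function with $V_z(1)=0$ and
$$V_z'(y)=\min\{\sqrt z,\ \mu(1+y)\}\qquad(0<y<1).$$
It is parabolic on $[0,s]$ and linear on $[s,1]$, and $V_1=V$ on $[-1,1]$.

Let $0<y<1$ and $b=V_z'(y)$. The ray reflected at $y$ clears the rim $(-1,0)$ precisely when
$$-V_z(y)\le(1+y)\frac{1-b^2}{2b}.$$
On the linear part this reduces to $y\ge s$, with equality at $s$. On the parabolic part both sides have derivative $-b$, so equality persists. Since $V_z\le0$ and $V_z$ is convex on $[-1,1]$, we conclude that $E(V_z)\le\frac12$.

The subtraction formula for the arctangent and the bound $\arctan\xi\le\xi$ for $\xi\ge0$ give
$$R(z):=\int_0^1\frac{dy}{1+V_z'^2}=\frac{1-s}{1+z}+\frac{\arctan\sqrt z-\arctan\mu}{\mu}\le\frac{2(1-z)}{(1+z)^2}+\frac{4(3z-1)}{(1+z)(5+z)}. \tag{8}$$

*The planar construction.* Take $U=\sqrt{2/5}\,V_1$. For $|x|\le1$, put
$$q=\frac{1+|x|}2,\qquad A=1+\tfrac25q^2,\qquad z=\frac3{5A}\in\bigl[\tfrac37,\tfrac6{11}\bigr].$$
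These extend to periodic Lipschitz functions of $x$, and $A=1+U'^2$ off the integers. Let
$$W(x,y)=\chi(x)\sqrt{A(x)}\;V_{z(x)}(y),$$
where $\chi$ is smooth and periodic, $0\le\chi\le1$, and $\chi$ vanishes near the integers. The functions $u_j$ are piecewise smooth.

Condition (a) holds because $2E(W(x,\cdot))\le A$. Condition (b) holds because $2E(U)\le\frac25$ and $|\partial_yW|^2\le Az=\frac35$. Let $\chi\to1$ a.e. Lemma 4 and (8) give
$$\gamma_2\le2\int_{1/2}^1\frac{R(z)}A\,dq\le2\int_{1/2}^1\Bigl(\frac8{q^2+14/5}-\frac5{q^2+4}-\frac{15}{(q^2+4)^2}\Bigr)dq .$$
The last expression equals
$$\frac{80}{\sqrt{70}}\arctan\frac{\sqrt{70}}{33}-\frac{55}8\arctan\frac29-\frac{21}{68}=0.56204\ldots\qquad\square$$

## 4. Convex hollows

Let $u$ be continuous and convex on $\overline\Omega$, and zero on $\partial\Omega$. The case $u\equiv0$ has $F=1$ and is trivial, so assume $u<0$ in $\Omega$. Write $h=-u(x)$ and $p=\nabla u(x)$.

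The extension of $u$ by zero is a hollow if and only if, for a.e. $x\in\Omega$,
$$|p|<1\qquad\text{and}\qquad y(x):=x-\frac{2h\,p}{1-|p|^2}\in\overline\Omega. \tag{9}$$
Indeed, $y(x)$ is where the reflected ray reaches height $0$, and by (S) this must happen before the ray leaves $\overline\Omega$. Conversely, under (9) the ray stays above the graph up to $y(x)$ by convexity, and afterwards its height is positive.

The function $u_\Omega$ is convex, negative in $\Omega$ and zero on $\partial\Omega$, although it need not be a hollow. At a point of differentiability, with $e$ a maximizing direction,
$$\nabla u_\Omega(x)=\frac{\ell_e(x)}{w_e}\,e,\qquad y(x)=x-\ell_e(x)\,e. \tag{10}$$

The next lemma is the comparison with confocal parabolas from [AP], applied in each direction.

**Lemma 5.** Every convex hollow satisfies $u\ge u_\Omega$ on $\Omega$.

*Proof.* Fix a unit vector $e$. Since $y(x)\cdot e\ge-H(-e)$, condition (9) gives
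$$2h\,p\cdot e\le\ell_e(x)(1-|p|^2) \tag{11}$$
almost everywhere. This inequality is closed in $(x,p)$ and convex in $p$. The subdifferential $\partial u(x)$ is the convex hull of the limits of gradients taken along any set of full measure [R, Theorems 25.5–25.6]. So (11) holds for all $x\in\Omega$ and all $p\in\partial u(x)$.

Fix $\eta>0$ and put $\ell=\ell_e+\eta$. The confocal parabolic cylinders $\Pi_k=(\ell^2-k^2)/(2k)$ decrease to $-\infty$ as $k$ increases. Let $k$ be the least positive number for which $\Pi_k\le u$ on $\overline\Omega$.

Suppose $k>w_e+\eta$. Then $\Pi_k<0$ on $\overline\Omega$, so it touches $u$ at an interior point $x$. There $p=(\ell/k)e$ belongs to $\partial u(x)$, has norm less than $1$, and satisfies
$$2h\,p\cdot e=\ell\,(1-|p|^2)>\ell_e(1-|p|^2).$$
This contradicts (11). Hence $u\ge\Pi_{w_e+\eta}$. Let $\eta\to0$ and maximize over $e$. $\square$

**Proof of Theorem D.** For $h>0$, put $K_h=\{u\le-h\}$ and $K_h^*=\{u_\Omega\le-h\}$. These sets are convex, and $K_h\subset K_h^*$ by Lemma 5. With $q=|\nabla u|$, the coarea formula gives
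$$2|\Omega|\bigl(1-F(u;\Omega)\bigr)=\int_0^{-\min u}\int_{\partial K_h}\frac{2q}{1+q^2}\,d\mathcal H^{d-1}\,dh. \tag{12}$$
The same formula holds for $u_\Omega$, with $K_h^*$ and $q^*=|\nabla u_\Omega|$.

Define
$$N_h(\xi)=\max\Bigl\{\frac{\xi\cdot(x'-y')}{\sqrt{|x'-y'|^2+h^2}}:\ x'\in K_h^*,\ y'\in\overline\Omega\Bigr\}.$$
This is the support function of a compact convex set $C_h$. Let $\nu$ denote the outer unit normal. We claim that for a.e. $h\in(0,-\min u)$,
$$\int_{\partial K_h}\frac{2q}{1+q^2}\le\int_{\partial K_h}N_h(\nu)\le\int_{\partial K_h^*}N_h(\nu)\le\int_{\partial K_h^*}\frac{2q^*}{1+q^{*2}}. \tag{13}$$

For the first inequality, (9) gives $x-y(x)=r\nu$ with $r=2hq/(1-q^2)$. Therefore
$$\frac{2q}{1+q^2}=\frac r{\sqrt{r^2+h^2}}\le N_h(\nu).$$
This is strict if $x$ is interior to $K_h^*$, since $x$ can then be moved in the direction $\nu$.

The second inequality is the monotonicity of mixed volumes under inclusion [Sc, §5.1]. Indeed, $\int_{\partial K}N_h(\nu)$ is $d$ times the mixed volume of $K,\dots,K,C_h$.

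For the third, let $x\in\partial K_h^*$ be a point where (10) holds, so that $\nu=e$. Then $e\cdot(x'-y')\le\ell_e(x)$ for all $x'\in K_h^*$ and $y'\in\overline\Omega$. Using $|x'-y'|\ge|e\cdot(x'-y')|$ and $h=(w_e^2-\ell_e^2)/(2w_e)$, we get
$$N_h(e)\le\frac{\ell_e}{\sqrt{\ell_e^2+h^2}}=\frac{2q^*}{1+q^{*2}}.$$

Now (12) and (13) give $F(u;\Omega)\ge F(u_\Omega;\Omega)$. If equality holds, the ranges of integration in (12) agree, so $\min u=\min u_\Omega$. The strictness noted above gives $u=u_\Omega$ a.e. on $\{u>\min u\}$. Continuity and Lemma 5 then give $u=u_\Omega$ on all of $\Omega$.

*Part 1.* If $w_e\equiv w$, then
$$u_\Omega(x)=\frac{\max_{y\in\overline\Omega}|x-y|^2-w^2}{2w}.$$
By (10), $y(x)$ is the point of $\overline\Omega$ farthest from $x$. So (9) holds.

*Part 2.* Center $\Omega$ at the origin, and let $\|\cdot\|$ be the norm with unit ball $\overline\Omega$. By (10),
$$|\nabla u_\Omega(x)|=\frac12\Bigl(1+\frac{x\cdot e}{H(e)}\Bigr)\le\frac{1+\|x\|}2. \tag{14}$$
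Under normalized Lebesgue measure on $\Omega$, the variable $\|x\|$ has density $d\,s^{d-1}$. Hence $F\ge m_d$.

We claim that $m_d$ is attained if and only if there is $\rho>0$ such that, at every smooth boundary point $\xi$ (one with a unique outer normal $\nu$),
$$\xi\cdot\nu=\rho\qquad\text{and}\qquad 2\rho\nu-\xi\in\overline\Omega. \tag{15}$$

Assume (15), and take the convex function $u=\rho V(\|x\|)$. At $x=s\xi$ its gradient is $\frac{1+s}2\nu$, and
$$y(x)=s(\xi-2\rho\nu)+(1-s)(-\rho\nu). \tag{16}$$
Both $\xi-2\rho\nu$ and $-\rho\nu$ lie in $\overline\Omega$, by (15), convexity and symmetry. So $u$ is a hollow, and $F=m_d$.

Conversely, suppose $F(u;\Omega)=m_d$. Then $u=u_\Omega$, and (14) is an equality a.e. Thus, almost everywhere,
$$\nabla\|x\|=\frac e{H(e)},\qquad u=H(e)V(\|x\|),\qquad\nabla u=V'(\|x\|)\,e .$$
These identities show that the locally Lipschitz function $u/V(\|x\|)$ has zero gradient a.e., so it is a constant $\rho$. This gives $\xi\cdot\nu=\rho$ and (16) for a.e. $(s,\xi)$. The normal is continuous on the set of smooth boundary points. So (9) and symmetry yield (15) on letting $s\to1$.

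Balls and cubes satisfy (15), which completes Part 2.

*Part 3.* Discs and regular polygons with an even number of sides satisfy (15). Conversely, let a centrally symmetric planar $\Omega$ satisfy it. If $|\xi|=\rho$ at every smooth boundary point, then $\Omega$ is a disc.

Otherwise, each smooth point with $|\xi|>\rho$ lies on a side (a maximal boundary segment) containing $[\xi,2\rho\nu-\xi]$. This side has length at least $2\sqrt{|\xi|^2-\rho^2}$. Applying (15) along it shows that its midpoint is $\rho\nu$. So its endpoints have a common distance $R>\rho$ from the origin.

Smooth points just beyond an endpoint lie on sides whose lengths are bounded below. There are only finitely many such sides, so one of them is adjacent to the first. It too is bisected by its point of tangency with the circle of radius $\rho$, and its endpoints are at distance $R$. Continuing around the boundary shows that $\Omega$ is a regular polygon. By central symmetry, its number of sides is even. $\square$
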